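# Vortex pinning destroys global synchronization of random geometric graphs on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdalla, Bandeira and Invernizzi asked whether random geometric graphs on low-dimensional spheres are globally synchronizing, and suggested that connectivity might be the only obstruction. We show that on the two-sphere the answer is no. If the mean degree tends to infinity and is $O(n^{2/3})$, then with high probability the Kuramoto energy has a non-synchronized local minimum, and an open set of initial conditions never synchronizes. Connectivity needs mean degree only about $\log n$. The obstruction is a vortex–antivortex pair held in place by fluctuations of its core energy.

## 1. Introduction

Let $G=(V,\mathcal E)$ be a finite graph. The homogeneous Kuramoto model $\dot\theta_i=\sum_{j\sim i}\sin(\theta_j-\theta_i)$ is the gradient flow of the $XY$ energy
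$$H(u)=\sum_{ij\in\mathcal E}\big(1-\operatorname{Re}u_i\bar u_j\big),\qquad u_i=e^{i\theta_i}\in\mathbb S^1 .$$
The graph is *globally synchronizing* if almost every trajectory converges to a constant configuration. Some authors ask instead that every local minimum of $H$ be constant. Our results apply to both definitions.

The random geometric graph $G(n,r)$ has $n$ independent uniform vertices on the unit sphere $\mathbb S^2\subset\mathbb R^3$. Two vertices are joined when their Euclidean distance is at most $r$. The edge probability is $p=r^2/4$. We write "whp" for "with probability tending to one".

### Previous results

* Erdős–Rényi graphs are globally synchronizing whp as soon as they are connected [2, 13]. Random cubic graphs are not, because of sparse local configurations [6].
* Abdalla, Bandeira and Invernizzi [1] proved global synchronization for random geometric graphs on $\mathbb S^{d-1}$ when $d$ and $np$ are at least suitable powers of $\log n$. They suggested that "connectivity may indeed be the bottleneck", and left small dimensions as an open question [1, §1.1].
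* The strongest positive result we know is due to Fernandez and Zhu [10]. For small $p$ it requires $np\ge C\log n$ and $d\ge C\log(1/p)$. It does not apply in fixed dimension when $p\to0$.
* On the circle, De Vita, Fernández Bonder and Groisman [8] constructed local minima with nonzero winding number. This mechanism is absent on a simply connected surface.
* On $\mathbb S^2$, De Vita, Groisman and Huang [9] proved that initial data converging to a smooth function synchronize, if $p\to0$ and $np\gg\sqrt{n\log n}$. They point out that this does not decide global synchronization.

### New results

Call an open set $U\subset(\mathbb S^1)^V$ a *trap* if $H>0$ on $\overline U$ and $H(\hat u)<\inf_{\partial U}H$ for some $\hat u\in U$.

If $U$ is a trap, a minimizer of $H$ over $\overline U$ lies in $U$, so it is a non-synchronized local minimum. Moreover, $\{u\in U:H(u)<\inf_{\partial U}H\}$ is nonempty, open and invariant under the flow, and no trajectory in it synchronizes.

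**Theorem 1.** *If $np\to\infty$ and $np=O(n^{2/3})$, then whp $G(n,r)$ has a trap. In particular, it is not globally synchronizing.*

This answers the question of [1] negatively on $\mathbb S^2$, from the connectivity threshold up to polynomial degree. The range overlaps that of [9], so the theorem of [9] cannot be extended to almost all initial data.

At smaller polynomial degree the same holds on every surface, including the unit square.

**Theorem 2.** *Let $\nu$ be a probability measure on $\mathbb R^d$ which, near some point, is given by a positive Lipschitz density on a smooth embedded surface through that point. Join $n$ independent samples from $\nu$ when their distance is at most $r$. If $nr^2\to\infty$ and $nr^2=o(n^{1/15})$, then whp the graph has a trap.*

### The idea

Canevari and Segatti [5] expand the $XY$ energy on a triangulated surface as a logarithmic term, plus a renormalized energy, plus a core energy for each vortex. Their key observation for us is that the core energy remembers the discrete structure around the vortex, and so depends on where the vortex sits.

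On a random graph the core energy becomes a random potential. Take the interaction range as the unit of length, so that the sphere has radius $R=1/r$ and carries $N\asymp np$ points per unit area. After normalization, the random potential has wells of width $1$ and depth $N^{-1/2}$. Near an antipodal vortex–antivortex pair, the renormalized energy varies by only $O(R^{-2})$ over such a well. The wells can therefore hold the pair when $N\lesssim R^4$, that is, when $np\lesssim n^{2/3}$.

We expect the exponent $2/3$ to be optimal, but do not prove this. We also do not treat spheres of dimension three or more.

The wells are invisible at the $o(1)$ precision of $\Gamma$-convergence, so we prove a quantitative local expansion from scratch. Pinning by weak disorder is a classical idea in physics [14], and pinning by a lattice is studied in [3]. Section 3 adapts the Fourier method for Ginzburg–Landau vortices [7, 15]. The compactness argument in Section 5 is in the spirit of [4].

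## 2. Setting

### 2.1 Two geometries

Let $\Sigma$ be the sphere of radius $R$ centred at the origin, with area measure $\sigma$ and chordal distance $|x-y|$. Let $X=\{x_1,\dots,x_m\}$ be independent uniform points of $\Omega\subset\Sigma$, and suppose that $N=m/\sigma(\Omega)\to\infty$. Join points at distance at most $1$. Fix $C_0$ and consider two cases.

**(I)** $\Omega=\Sigma$ and $N^{1/4}/C_0\le R\le N^3$. A *base pair* $q_0=(a_0,b_0)$ is a pair of antipodal points.

**(II)** $\Omega=\{x\in\Sigma:|x-x_*|\le L^2\}$, where $N/2\le L\le2N$ and $R\ge L^3$. A *base pair* consists of two points at distance $L$ from $x_*$, symmetric about $x_*$.

**Proposition 3.** *In case (I), whp the graph on $X$ has a trap. In case (II), whp the following holds: a finite graph has a trap whenever it contains the graph on $X$ as an induced subgraph and none of its other vertices is adjacent to $X\cap\{|x-x_*|\le L^2/2\}$.*

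Implicit constants depend only on $C_0$, and on $t$ where a radius $t$ has been fixed. Integrals with respect to $\sigma$ are over $\Omega$. Put
$$B(x,t)=\{y\in\Omega:|x-y|\le t\},\qquad K(x,y)=\mathbf 1_{|x-y|\le1},\qquad \mu=\frac1N\sum_i\delta_{x_i}.$$
For $\nu\in\{\mu,\sigma\}$ let
$$E_\nu(u)=\frac12\iint K\,(1-\operatorname{Re}u_x\bar u_y)\,d\nu\,d\nu .$$
The energy of the graph on $X$ is $N^2E_\mu$.

The *chart at $a$* is Lambert's equal-area projection centred at $a$. It preserves distances to $a$, maps the cap of radius $t$ onto the planar disc $D_t$, and distorts distances there by a factor $1+O(t^2/R^2)$.

We use the following matching theorem ([11, Theorem 2] for the sphere, [12] for the disc). For $m$ uniform points on the unit sphere or unit disc, whp there is a map pushing the uniform probability measure to the empirical measure and moving points by $O(m^{-1/2}\log^{3/4}m)$.

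Here $m\lesssim N^7$. After rescaling, whp there is therefore a map $T:\Omega\to X$ with
$$T_\#\sigma=\mu,\qquad |Tx-x|\le\eta:=N^{-1/2}\log N. \tag{1}$$
We work on this event, except when computing moments in Section 6. It gives $\mu(B(x,t))\lesssim(t+\eta)^2$ and $\mu(B(x,1/100))\gtrsim1$ for all $x\in\Omega$.

### 2.2 Vortex pairs

For distinct $a,b\in\Sigma$, take a Möbius map $f:\Sigma\to\mathbb C\cup\{\infty\}$ with zero $a$ and pole $b$. Set $u^{a,b}=f/|f|=e^{i\theta^{a,b}}$, with arbitrary unit values at $a$ and $b$, and set $u^{a,a}=1$. Up to constant phases, $u^{a,b}$ is unique and $u^{a,b}u^{b,c}=u^{a,c}$. The multivalued phase is harmonic away from $a,b$, and stereographic projection gives
$$|\nabla\theta^{a,b}(x)|=\frac{|a-b|}{|x-a|\,|x-b|}. \tag{2}$$

For pairs put $|q-q'|=\max(|a-a'|,|b-b'|)$. Given a base pair, let $P_t=\{q:|q-q_0|\le t\}$. For $q=(a,b)\in P_3$ write
$$\varrho(x)=\min(|x-a|,|x-b|),\quad g=\frac1{1+\varrho},\quad \omega=\min(1,\varrho+\eta),\quad e^{i\theta_{xy}}=u^q_x\,\overline{u^q_y}.$$
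By (2), $|\nabla\theta^q|\le2/\varrho$. Hence, for $|x-y|\le2$,
$$|u^q_x-u^q_y|\lesssim\min\big(1,|x-y|/\varrho(x)\big)\lesssim g(x). \tag{3}$$
Also $\cos\theta_{xy}\ge1/2$ if $|x-y|\le1$ and $\varrho(x)\ge7/2$.

**Moving the cores.** Let $q'\in P_3$ and $\delta=|q-q'|$. Then $u^{q'}=u^qe^{i\gamma}$, where $e^{i\gamma}=u^{a',a}u^{b,b'}$. Normalize these two factors to equal $1$ at $-a$ and $-b$ respectively. Integrating (2) along meridians gives $|u^{a',a}(x)-1|\lesssim\min(1,\delta/|x-a|)$, and similarly at $b$. Thus
$$|e^{i\gamma}-1|\lesssim\min(1,\delta/\varrho),\qquad |\nabla\gamma|\lesssim\delta/\varrho^2\quad\text{where }\varrho\ge2\delta. \tag{4}$$
Use the first bound where $\varrho\le20$, and the second together with (3) elsewhere. For $|x-y|\le1$ this gives
$$|\cos\theta^{q'}_{xy}-\cos\theta^q_{xy}|\lesssim g(x)^2\big[\min(1,\delta/\varrho(x))+\min(1,\delta/\varrho(y))\big]. \tag{5}$$

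**Local form.** Write $u^q=e^{i\alpha}e^{i\beta}$, where $\alpha=\theta^{a,-a}$ is the longitude about $a$ and $\beta=\theta^{-a,b}$. Let $y\in\Omega$ be within distance $1$ of $\{|x-a|\le|x-b|\}$. Then $|y+a|\gtrsim R$ and $|y-b|\gtrsim|a-b|$. In case (I) we also have $|a+b|\le6$. In both cases (2) gives
$$|\nabla\beta(y)|\lesssim\min\big(N^{-1/2},g(y)\big). \tag{6}$$
So, in the chart at $a$ and up to a constant phase,
$$u^q(x)=\frac{x}{|x|}\big(1+O_t(N^{-1/2})\big)\quad\text{on }D_t. \tag{7}$$
We reverse the orientation of the chart at $b$, so that (7) holds there too.

**Lemma 4.** *Let $q\in P_3$ and $\zeta(x)=\int K(x,y)\sin\theta_{xy}\,d\sigma(y)$. Then*
$$|\zeta|\lesssim N^{-1/2}g^2+N^{-3}\mathbf 1_{\{\operatorname{dist}(\cdot,\partial\Omega)\le1\}},\qquad |E_\sigma(u^q)-E_\sigma(u^{q_0})|\lesssim N^{-1/2}.$$

*Proof.* The boundary layer exists only in case (II). It has area $O(N^2)$, and $|\nabla\theta^q|\lesssim N^{-3}$ near it.

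Take $x$ outside this layer, and assume by symmetry that $|x-a|\le|x-b|$. Write $\alpha_{xy}$, $\beta_{xy}$ for phase differences. Reflection in the meridian through $x$ gives $\int K\sin\alpha_{xy}\,d\sigma(y)=0$. The mean value property of harmonic functions gives $\int K\beta_{xy}\,d\sigma(y)=0$. Finally, (3) and (6) give
$$|\sin(\alpha_{xy}+\beta_{xy})-\sin\alpha_{xy}-\beta_{xy}|=\Big|\int_0^{\beta_{xy}}\big(\cos(\alpha_{xy}+t)-1\big)dt\Big|\lesssim N^{-1/2}g(x)^2 .$$
This proves the first bound.

Now move $q$ at bounded speed along a path from $q_0$. By (4), $\dot\theta_{xy}=\xi(x)-\xi(y)$ with $|\xi|\lesssim1/\varrho$, which is integrable. By antisymmetry, the derivative of $E_\sigma(u^q)$ is $\int\zeta\xi\,d\sigma=O(N^{-1/2})$. ∎

## 3. The planar vortex is nondegenerate

In this section $x=\rho e^{i\alpha}\in\mathbb R^2$. Put
$$\omega_0=\min(1,\rho),\qquad k(x,y)=K(x,y)\cos(\alpha_x-\alpha_y),\qquad \lambda_t(x)=\int_{D_t}k(x,y)\,dy,$$
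and $\lambda=\lambda_\infty$. For complex $V\in L^2(D_t,\omega_0\,dx)$ define
$$Q_t(V)=\frac12\int_{D_t}\lambda_t|V|^2-\frac12\iint_{D_t^2}k\operatorname{Re}V_x\bar V_y,$$
$$\mathcal S_t(V)^2=\iint_{D_t^2}K\,\omega_0(x)\omega_0(y)|V_x-V_y|^2 .$$
Since $1/\omega_0$ is locally integrable, the double integral in $Q_t$ is a Hilbert–Schmidt form on this space. For bounded $V$ we have $Q_t(V)=\frac14\iint_{D_t^2}k|V_x-V_y|^2$. Since $k\ge0$ outside $D_4^2$, the form $Q_t$ is nondecreasing for $t\ge4$. Let $Q=\lim_{t\to\infty}Q_t$.

**Lemma 5.**

*(a) The function $\lambda_t$ is Lipschitz, and $\lambda_t\asymp\omega_0$ on $D_t$, uniformly in $t\ge4$.*

*(b) Let $\varphi\in L^2_{\rm loc}(\omega_0)$ be real with $\mathcal S_\infty(\varphi)<\infty$. Then $Q(\varphi)\ge0$. If $Q(\varphi)=0$, then $\varphi=\kappa+\xi\cdot\nabla\alpha$ for some $\kappa\in\mathbb R$ and $\xi\in\mathbb R^2$.*

*Proof.* Points at radii $\rho,\rho'$ are adjacent for angular differences in an interval $[-A,A]$, where $A=A(\rho,\rho')\in[0,\pi]$. We have $A>0$ exactly when $|\rho-\rho'|<1$. Put
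$$k_j(\rho,\rho')=\int_{-A}^A\cos\alpha\,\cos j\alpha\,d\alpha .$$
Thus $k_0=2\sin A\ge0$ and $k_1=A+\frac12\sin2A$.

(a) Let $v=x/|x|$. By reflection symmetry, $K*(v\mathbf 1_{D_t})=\lambda_tv$. Also $\lambda_t=\int_0^tk_0\rho'\,d\rho'\ge0$. So $\lambda_t$ is the modulus of a Lipschitz function vanishing at $0$, which gives the upper bound.

If $\rho\le1/2$ and $1-\rho/2\le\rho'\le1$, then
$$|\cos A|=\frac{|\rho^2+\rho'^2-1|}{2\rho\rho'}\le\frac23 .$$
Hence $\lambda_t\gtrsim\rho$ for $\rho\le1/2$. For $1/2\le\rho\le3$, the function $\lambda_t=\lambda$ is continuous and positive. For $3\le\rho\le t$, use $k\ge K/2$.

(b) We need two facts. The first is
$$|k_j|<k_1\qquad\text{for }|j|\ge2,\ A>0. \tag{8}$$
If $A\le\pi/2$, then $\cos\alpha\,\mathbf 1_{[0,A]}$ is a positive mixture of indicators $\mathbf 1_{[0,A']}$ with $0<A'\le\pi/2$. So (8) follows from $|\sin jA'|<|j|\sin A'$. If $A\ge\pi/2$, then $k_1\ge\pi/2$, whereas $|k_j|\le\frac1{|j|-1}+\frac1{|j|+1}\le\frac43$.

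For the second fact, differentiate $K*v=\lambda v$, using $v\in W^{1,1}_{\rm loc}$, and take the component along $iv$. This gives $\int k(x,y)\nabla\alpha(y)\,dy=\lambda\nabla\alpha(x)$, that is,
$$\lambda(\rho)/\rho=\int_0^\infty k_1(\rho,\rho')\,d\rho'. \tag{9}$$

By rotation invariance and monotone convergence, $Q$ and $\mathcal S_\infty^2$ are sums over angular Fourier modes. It suffices to treat $\varphi=f(\rho)e^{ij\alpha}$. A prime on a function will denote evaluation at $\rho'$.

For $j=0$ we have $Q(\varphi)=\frac\pi2\iint k_0|f-f'|^2\rho\rho'\,d\rho\,d\rho'$. As $k_0>0$ when $|\rho-\rho'|<1<\rho+\rho'$, this vanishes only for constant $f$.

Let $j\ne0$ and $F=\rho f$. We claim that
$$Q(\varphi)\ge\pi\iint\Big[\frac{k_1}2\big(|F|^2+|F'|^2\big)-k_j\operatorname{Re}F\overline{F'}\Big]d\rho\,d\rho'. \tag{10}$$
The integrand is nonnegative by (8). If $f$ has bounded support, (9) gives equality.

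For general $f$, note that $A\asymp1/\rho$ when $\rho\ge4$ and $|\rho-\rho'|\le1/2$, and that
$$\inf_{c\in\mathbb C}\int_{-A}^A|fe^{ij\alpha}-c|^2d\alpha\gtrsim A^3|f|^2 .$$
Thus $\mathcal S_\infty(\varphi)<\infty$ implies $\int_4^\infty|f|^2\,d\rho/\rho<\infty$. Let $\chi_t$ be a radial cutoff equal to $1$ on $D_t$ and $0$ outside $D_{2t}$, with slope $1/t$. Then $\mathcal S_\infty((1-\chi_t)\varphi)^2$ is bounded by a constant times a tail of $\mathcal S_\infty(\varphi)^2$ plus $t^{-2}\int_{t-1}^{2t+1}|f|^2\rho\,d\rho$. Both tend to zero. Hence $Q(\chi_t\varphi)\to Q(\varphi)$, and Fatou's lemma proves (10).

If $Q(\varphi)=0$, then (8) and (10) force $F=0$ for $|j|\ge2$, and force $F$ to be constant for $|j|=1$. The real functions in the span of $e^{\pm i\alpha}/\rho$ are exactly the functions $\xi\cdot\nabla\alpha$. ∎

## 4. Expansion of the discrete energy

Fix $q\in P_3$. Choose a maximal $1$-separated set $Z\subset\Omega$ and a uniformly Lipschitz partition of unity $(\chi_z)_{z\in Z}$, with $\chi_z$ supported in $B(z,2)$. Write $B_z=B(z,4)$. Since $\operatorname{diam}\Omega\lesssim N^3$, we have $\sum_zg(z)^2\lesssim\log N$.

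For $F:X\to\mathbb C$, let $\langle F\rangle_z$ be its $\mu$-mean on $B_z$, and put
$$\operatorname{osc}_zF=\int_{B_z}|F-\langle F\rangle_z|\,d\mu,\qquad [F]^2=\sum_z(\operatorname{osc}_zF)^2,\qquad \tilde F=\sum_z\chi_z\langle F\rangle_z .$$
If $|z-z'|\le6$, then $\mu(B_z\cap B_{z'})\gtrsim1$. So the two means differ by $O(\operatorname{osc}_zF+\operatorname{osc}_{z'}F)$. Consequently
$$\sup_{B_z}|\tilde F-\langle F\rangle_z|+\operatorname{Lip}(\tilde F|_{B_z})\lesssim \ell_z:=\sum_{|z'-z|\le6}\operatorname{osc}_{z'}F,\qquad \sum_z\ell_z^2\lesssim[F]^2. \tag{11}$$

**Lemma 6.** *Let $\zeta_\mu(x)=\int K(x,y)\sin\theta_{xy}\,d\mu(y)$. Then*
$$\sup_{x,y}|\tilde F(x)-\tilde F(y)|\lesssim\sqrt{\log N}\,[F],\qquad \Big|\int\zeta_\mu F\,d\mu\Big|\lesssim\eta\sqrt{\log N}\,[F].$$

*Proof.* On a disc or a sphere, $\tilde F(x)$ differs from its average by at most $C\int|\nabla\tilde F(y)|\,|x-y|^{-1}d\sigma(y)$, with a scale-invariant constant. By (11), both the $L^\infty$ and the $L^2$ norm of $\nabla\tilde F$ are $O([F])$. Use the former for $|x-y|\le1$ and the latter elsewhere. This proves the first bound.

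When $y$ is replaced by $Ty$, the kernel $K(x,y)$ changes on a set of area $O(\eta)$. By (3), $\sin\theta_{xy}$ changes by $O(\eta/\varrho(y))$. Hence $|\zeta_\mu-\zeta|\lesssim\eta g$. Lemma 4 and Cauchy–Schwarz now give
$$\Big|\int\zeta_\mu(F-\tilde F)\,d\mu\Big|\le\sum_z\sup_{B_z}|\zeta_\mu|\,\operatorname{osc}_zF\lesssim\eta\sqrt{\log N}\,[F].$$

By antisymmetry,
$$\int\zeta_\mu\tilde F\,d\mu=\frac12\iint K\sin\theta_{xy}\,(\tilde F_x-\tilde F_y)\,d\mu\,d\mu .$$
Apply the same transport estimates in both variables, together with (11). Replacing $\mu$ by $\sigma$ then costs $O(\eta\sum_zg(z)\ell_z)=O(\eta\sqrt{\log N}\,[F])$. What remains is $\int\zeta\tilde F\,d\sigma$. We have $\int\zeta\,d\sigma=0$, and $\int|\zeta|\,d\sigma\lesssim\eta$ by Lemma 4. The first bound of the lemma finishes the proof. ∎

For $u:X\to\mathbb S^1$ put $\psi=u\,\overline{u^q}$. We measure the distance from $u$ to the vortex pair by
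$$S_q(u)^2=\iint K\,\omega(x)\omega(y)\,|\psi_x-\psi_y|^2\,d\mu\,d\mu .$$

**Lemma 7.** *Suppose $S_q(u)\le s$, where $N^{-1/4}\le s\le2N^{-1/5}$. For fixed $t\ge1$ and each ball $B=B(x,t)$, there is $c\in\mathbb S^1$ with*
$$\int_B\omega|\psi-c|^2d\mu\lesssim s^2,\qquad \int_B|\psi-c|^2d\mu\lesssim s^{4/3}. \tag{12}$$
*Moreover, uniformly in $q$ and $u$,*
$$E_\mu(u)-E_\mu(u^q)=\frac14\iint K\cos\theta_{xy}\,|\psi_x-\psi_y|^2\,d\mu\,d\mu+o(s^2). \tag{13}$$

*Proof.* Balls of radius $1/2$ are cliques, and balls of radius $1/10$ have $\omega\mu$-measure comparable to $1$. Cover $B$ by a bounded chain of the former, in which consecutive balls share one of the latter. Comparing weighted means along the chain bounds $\int_B\omega|\psi-c|^2d\mu$, for some $c\in\mathbb C$, by a constant times the part of $S_q(u)^2$ over $B(x,t+1)^2$. Replacing $c$ by a nearest point of $\mathbb S^1$ at most doubles $|\psi-c|$. This gives the first bound in (12).

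By (1), $\mu\{\omega\le\varepsilon\}\lesssim\varepsilon^2$ for $\varepsilon<1$. Hence $\int_B|\psi-c|^2d\mu\lesssim s^2/\varepsilon+\varepsilon^2$. Taking $\varepsilon=s^{2/3}$ gives the second bound.

The same measure bound gives $\int_{B_z}\omega^{-1}d\mu\lesssim1$. Cauchy–Schwarz and the local estimate just proved yield $[\psi]\lesssim s$. By Lemma 6 and (11), the constants $c$ belonging to the balls $B_z$ all lie within $O(s\sqrt{\log N})$ of one another. After multiplying $u$ by a constant phase, we therefore have
$$\int_{B_z}|\psi-1|^2d\mu\lesssim s^{4/3}\qquad\text{for all }z. \tag{14}$$

Write $\psi=1-w+if$ with $w,f$ real, so that $w=|\psi-1|^2/2$. The error term in (13) is exactly
$$\begin{aligned}J&=\frac12\iint K\sin\theta_{xy}\operatorname{Im}(\psi_x\bar\psi_y)\,d\mu\,d\mu=\iint K\sin\theta_{xy}\,f_x(1-w_y)\,d\mu\,d\mu\\&=\int\zeta_\mu\,(f+w\tilde f)\,d\mu-\iint K\sin\theta_{xy}\,(f_x-\tilde f_y)\,w_y\,d\mu\,d\mu .\end{aligned}$$
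Since $f$ and $w$ are bounded, (11) gives $[f+w\tilde f]\lesssim[\psi]\lesssim s$. By Lemma 6, the first term is $O(\eta s\sqrt{\log N})$. By (3) and (14), the second is
$$O\Big(s^{4/3}\sum_zg(z)\operatorname{osc}_zf\Big)=O\big(s^{7/3}\sqrt{\log N}\big).$$
Both are $o(s^2)$ in the stated range of $s$. ∎

## 5. Only moving the cores is cheap

**Proposition 8.** *There are $c_1,C_1>0$ such that the following holds for large $N$, under (1), for all base pairs, all $q\in P_2$ and all $u:X\to\mathbb S^1$.*

*(a) If $S_q(u)\le N^{-1/4}$, then $E_\mu(u)\ge E_\mu(u^q)-C_1N^{-1/2}$.*

*(b) If $s=S_q(u)\in[N^{-1/4},2N^{-1/5}]$, then either $E_\mu(u)\ge E_\mu(u^q)+c_1s^2$, or there is $q'$ with $|q'-q|\le\sqrt s$ and $S_{q'}(u)\le s/2$.*

*Proof.* **Step 1: comparison with the planar form.** Let $s=\max(S_q(u),N^{-1/4})$. Let $c_a$ be the constant in (12) for $B(a,5)$. In the chart at $a$ define
$$V^a=\frac{\bar c_a\,(\psi\circ T)-1}{s},$$
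and define $V^b$ in the same way.

Fix $t\ge4$. On $D_t$ we have $\omega_0\le\omega\circ T\le\omega_0+2\eta$. The constants in (12) for $B(a,5)$ and $B(a,t+1)$ differ by $O(s)$. So $V=V^a$ and $V=V^b$ satisfy
$$\int_{D_t}\omega_0|V|^2\lesssim1,\qquad \int_{D_t}|V|^2\lesssim s^{-2/3}. \tag{15}$$

Pull all double integrals back to $\Omega^2$ by $T$. Split $\Omega^2$ into $B(a,t)^2$, $B(b,t)^2$ and the remainder. Let $W_t$ be the contribution of the remainder to $S_q(u)^2/s^2$. On interacting pairs in the remainder, $\cos\theta\ge1/2$ and both weights $\omega$ equal $1$.

On $D_t^2$, the kernel in (13) becomes $k^N(x,y)=K(Tx,Ty)\cos\theta_{Tx,Ty}$. By (1), (3) and (7), it converges to $k$ boundedly and almost everywhere. It therefore converges as a Hilbert–Schmidt form on $L^2(D_t,\omega_0)$. The same estimates and Lemma 5(a) give
$$\int_{D_t}k^N(x,y)\,dy=\lambda_t(Tx)+O(\eta)=\lambda_t(x)+O(\eta).$$
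Expand the square in (13), and use (15) and $\eta s^{-2/3}\to0$. We obtain
$$\frac{E_\mu(u)-E_\mu(u^q)}{s^2}\ge Q_t(V^a)+Q_t(V^b)+\frac{W_t}8+o(1). \tag{16}$$
With $t=4$, the right side is bounded below by (15). This proves (a).

**Step 2: compactness.** Suppose (b) fails. Then along a sequence with $N\to\infty$, the left side of (16) has nonpositive upper limit, and no $q'$ as in (b) exists.

Pass to a subsequence along which $V^a$ and $V^b$ converge weakly in every $L^2(D_t,\omega_0)$. Since $|\psi|=1$, we have $\operatorname{Re}V=-s|V|^2/2$, which tends to zero in $L^1(D_t)$ by (15). The limits are therefore $i\varphi^a$ and $i\varphi^b$, with $\varphi^a,\varphi^b$ real.

The pulled-back kernel of $S_q^2$ differs from that of $\mathcal S_t^2$ by a kernel whose absolute row integrals are $O(\eta)$. By (15), the contribution of $B(a,t)^2$ to $S_q(u)^2/s^2$ is $\mathcal S_t(V^a)^2+o(1)$. Weak lower semicontinuity gives $\mathcal S_\infty(\varphi^a)\le1$, and likewise for $b$.

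The double integral in $Q_t$ is a compact form, so
$$Q_t(V^a)=Q_t(\varphi^a)+\frac12\int_{D_t}\lambda_t|V^a-i\varphi^a|^2+o(1).$$
By (16) and Lemma 5(a), there is $c>0$ independent of $t$ such that
$$c\limsup_N\Big(W_t+\sum_{z\in\{a,b\}}\int_{D_t}\omega_0|V^z-i\varphi^z|^2\Big)\le-Q_t(\varphi^a)-Q_t(\varphi^b).$$
Let $t\to\infty$ and apply Lemma 5(b). We find that $Q(\varphi^a)=Q(\varphi^b)=0$, and that for $z\in\{a,b\}$
$$V^z\to i(\kappa_z+\xi_z\cdot\nabla\alpha)\ \text{ strongly in each }L^2(D_t,\omega_0),\qquad \lim_{t\to\infty}\limsup_NW_t=0. \tag{17}$$

**Step 3: moving the cores.** Let $a'$ and $b'$ have coordinates $-s\xi_a$ and $-s\xi_b$ in the respective charts. Then $|q'-q|=O(s)$, which is at most $\sqrt s$ for large $N$. With $\gamma$ as in (4), put $\Gamma=(e^{i\gamma\circ T}-1)/s$.

In a stereographic coordinate $z$ centred at $a$, the map $u^{a',a}$ is the phase factor of $1-z(a')/z$. The other factor $u^{b,b'}$ is $1+o(s)$ on $B(a,t+1)$. Hence, in the chart at $a$,
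$$\Gamma(x)\to i\operatorname{Im}(\xi_a/x)=i\,\xi_a\cdot\nabla\alpha(x)\qquad(x\ne0).$$
By (4) and $\eta\le s$, we have $|\Gamma|\lesssim\min(1/s,1/|x|)$. So the convergence also holds in $L^2(D_t,\omega_0)$, and $\int_{D_t}|\Gamma|^2\lesssim\log(1/s)$.

Passing from $q$ to $q'$ replaces $\psi$ by $\psi e^{-i\gamma}$, and $V^a$ by $V'=e^{-i\gamma\circ T}(V^a-\Gamma)$. By (17), $V'$ converges in $L^2(D_t,\omega_0)$ to the constant $i\kappa_a$. It also satisfies (15). The weight $\omega$ changes by $O(s)$. Thus the contribution of $B(a,t)^2$ to $S_{q'}(u)^2/s^2$ is
$$\mathcal S_t(V')^2+O(s\cdot s^{-2/3})\to0 .$$
The same holds at $b$. By the gradient bound in (4), the remainder contributes at most $2W_t+Ct^{-2}$, with $C$ independent of $t$.

Let $N\to\infty$ and then $t\to\infty$. We obtain $S_{q'}(u)=o(s)$, a contradiction. ∎

## 6. The core energy has wells

**Proposition 9.** *For every fixed $M$, whp there is a base pair $q_0$ such that*
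$$E_\mu(u^q)-E_\mu(u^{q_0})\ge\begin{cases}MN^{-1/2},&q\in P_2\setminus P_1,\\-N^{-1/2}\log N,&q\in P_1.\end{cases}$$

*Proof.* First fix a deterministic base pair. The charts at $a_0,b_0$ identify $P_t$ with $D_t\times D_t$, so that $P_2\subset I:=[-2,2]^4\subset P_3$. The functions $g$ for different $q\in P_3$ are comparable, and we use the one for $q_0$. Put
$$Y(q)=\sqrt N\big(E_\mu(u^q)-E_\mu(u^{q_0})\big),$$
$$h_q(x,y)=K(x,y)\big(\cos\theta^{q_0}_{xy}-\cos\theta^q_{xy}\big),\qquad F_q(x)=\int h_q(x,y)\,d\sigma(y).$$
By (5),
$$|h_q(x,y)|\lesssim g(x)^{3/2}g(y)^{3/2},\qquad |F_q|\lesssim g^3,\qquad \|F_q-F_{q'}\|_{L^1(\sigma)}\lesssim|q-q'|. \tag{18}$$

**Reduction to a sum of independent terms.** Let $I_N$ be a dyadic grid in $I$ with mesh comparable to $1/N$. It has $O(N^4)$ points. If $|q-q'|\lesssim1/N$, then (1) and (5) give
$$|Y(q)-Y(q')|\lesssim\sqrt N(\eta^2+1/N)\to0 .$$
So it suffices to study $Y$ on $I_N$.

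Since $h_q$ vanishes on the diagonal, the Hoeffding decomposition reads
$$Y(q)=\Big(1-\frac1m\Big)\Big[\sqrt N\big(E_\sigma(u^q)-E_\sigma(u^{q_0})\big)+\Xi_N(q)\Big]+\frac{\Delta(q)}{2N^{3/2}}, \tag{19}$$
where
$$\Xi_N(q)=\frac1{\sqrt N}\sum_i\big(F_q(x_i)-\mathbb EF_q(x_i)\big),\qquad \Delta(q)=\sum_{i\ne j}\hat h_q(x_i,x_j).$$
Here $\hat h_q$ is $h_q$ centred in each variable. By Lemma 4, the deterministic term in (19) is bounded in absolute value by a constant $C_2$.

By (18), $|\hat h_q(x,y)|\lesssim g_*(x)g_*(y)$, where $g_*=g^{3/2}+\mathbb E\,g(x_1)^{3/2}$. For each fixed $j\ge2$ we have $\mathbb E\,g_*(x_1)^j\lesssim1/\sigma(\Omega)$.

In the expansion of $\mathbb E\Delta(q)^{20}$, a term vanishes unless every index in it occurs at least twice. The terms with $l\le20$ distinct indices contribute $O((m/\sigma(\Omega))^l)=O(N^l)$. Therefore
$$\mathbb P\Big(\max_{I_N}|\Delta|>N^{5/4}\Big)\lesssim N^4N^{20}N^{-25}\to0 ,$$
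and the last term in (19) is negligible.

**Gaussian limit.** If $\delta=|q-q'|\gtrsim1/N$, then (18) and Rosenthal's moment inequality give
$$\mathbb E|\Xi_N(q)-\Xi_N(q')|^{10}\lesssim\delta^5+N^{-4}\delta\lesssim\delta^5 .$$
Since $5>4$, Kolmogorov's criterion shows that the multilinear interpolations of $\Xi_N|_{I_N}$ are tight in $C(I)$.

Let $\Phi=\pi-\lambda$, the energy density of the planar vortex. It is continuous, $\Phi(0)=\pi$, and $0\le\Phi\lesssim(1+|x|)^{-2}$. So it is a nonzero element of $L^2(\mathbb R^2)$.

By (7), $F_q(x)\to\Phi(x-a)-\Phi(x)$ in the chart at $a_0$, and similarly at $b_0$. The bound $|F_q|\lesssim g^3$ and $\sigma(\Omega)\to\infty$ give convergence of the covariances. The summands of $\Xi_N$ are $O(N^{-1/2})$. By the central limit theorem, the limit in $C(I)$ is
$$\Xi(a,b)=\int\big(\Phi(x-a)-\Phi(x)\big)\,d\mathcal W_1+\int\big(\Phi(x-b)-\Phi(x)\big)\,d\mathcal W_2,$$
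where $\mathcal W_1,\mathcal W_2$ are independent planar white noises.

**A well has positive probability.** Shift both noises by $-\Lambda\Phi\,dx$. By the Cameron–Martin theorem, the new law is equivalent to the old one. The shift adds
$$\frac\Lambda2\Big(\|\Phi(\cdot-a)-\Phi\|_2^2+\|\Phi(\cdot-b)-\Phi\|_2^2\Big)$$
to $\Xi$. This is at least $c\Lambda$ on $P_2\setminus P_1$, by compactness and because a nonzero $L^2$ function has no nonzero period. For large $\Lambda$, the event
$$\inf_{P_2\setminus P_1}\Xi>M+C_2+1$$
has probability at least $1/2$ under the shifted law. It therefore has some probability $\pi_M>0$ under the original law. It is an open event in $C(I)$.

**Many trials.** Fix an integer $l$. By rotating a base pair, choose $l$ base pairs such that the distances between their $2l$ points all tend to infinity. By (18), the cross-covariances of the corresponding processes $\Xi_N$ tend to zero. These processes thus converge jointly to $l$ independent copies of $\Xi$.

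The first inequality of the proposition therefore holds for at least one of the pairs, with probability at least $1-(1-\pi_M)^l-o(1)$. By tightness, the second holds whp for all $l$ pairs. Since $l$ is arbitrary, the proposition follows. ∎

## 7. Construction of the trap

**Proof of Proposition 3.** Assume (1), and take $q_0$ from Proposition 9 with $M=C_1+1$. Put $\tau=N^{-1/5}$ and
$$U=\Big\{u\in(\mathbb S^1)^V:\ \inf_{q\in P_1}S_q(u|_X)<\tau\Big\}.$$
The functions $S_q$ are Lipschitz in $u$, uniformly in $q$. So $U$ is open, and the infimum equals $\tau$ on $\partial U$.

*The energy is positive on $\overline U$.* If $H(u)=0$, then $|\psi_x-\psi_y|=|u^q_x-u^q_y|$ on every edge in $X$. By (7), the edges near $a$ then give $S_q(u)\gtrsim1$ for every $q\in P_1$. Hence $u\notin\overline U$.

*There is a barrier on $\partial U$.* Let $u\in\partial U$, and choose $q\in P_1$ with $S_q(u)\le2\tau$. As long as $S_q(u)\ge N^{-1/4}$ and the first alternative of Proposition 8(b) fails, replace $q$ by $q'$.

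Each step at least halves $S_q(u)$. The process therefore stops, and the total displacement is $O(\sqrt\tau)<1$. So $q$ stays in $P_2$. There are two possibilities for the final $q$.

* If $q\in P_1$, then $S_q(u)\ge\tau>N^{-1/4}$, so the first alternative holds. With Proposition 9,
$$E_\mu(u)\ge E_\mu(u^{q_0})-N^{-1/2}\log N+c_1N^{-2/5}.$$
* If $q\in P_2\setminus P_1$, then either stopping condition gives $E_\mu(u)\ge E_\mu(u^q)-C_1N^{-1/2}$. With Proposition 9,
$$E_\mu(u)\ge E_\mu(u^{q_0})+(M-C_1)N^{-1/2}.$$

Edges not contained in $X$ have nonnegative energy. For large $N$ we conclude that
$$N^{-2}\inf_{\partial U}H\ge E_\mu(u^{q_0})+N^{-1/2}. \tag{20}$$

*There is a point of $U$ below the barrier.* In case (I), take $\hat u=u^{q_0}$.

In case (II), the phase $\theta^{q_0}$ is single-valued on the annulus $L^2/5\le|x-x_*|\le L^2$, because the total degree inside is zero. By (2), its gradient there is $O(L^{-3})$. We may thus normalize it to be $O(L^{-1})$ there. Let $\chi$ be a cutoff with gradient $O(L^{-2})$, equal to $1$ for $|x-x_*|\le L^2/4$ and to $0$ for $|x-x_*|\ge L^2/2$.

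Define $\hat u=u^{q_0}$ on the inner cap, $\hat u=e^{i\chi\theta^{q_0}}$ on the annulus, and $\hat u=1$ at vertices outside $X$. Every edge not contained in $X$ then has zero energy. The annulus has $\mu$-measure $O(L^4)$, and the phase differences on its edges are $O(L^{-3})$. Hence
$$N^{-2}H(\hat u)=E_\mu(u^{q_0})+O(N^{-2}),\qquad S_{q_0}(\hat u)=O(N^{-1})<\tau .$$

In both cases, (20) shows that $U$ is a trap. ∎

**Proof of Theorem 1.** Rescale by $R=1/r$. The intensity is $N_0=nr^2/4\pi=np/\pi\to\infty$. The hypothesis $np=O(n^{2/3})$ is equivalent to $nr^6=O(1)$, and hence to $N_0=O(R^4)$.

If $R\le N_0^3$, apply case (I). Otherwise set $L=N_0$ and fix a cap $\Omega$ of radius $L^2$. The number of points in it is binomial with mean $\pi L^5$, so whp its intensity $N$ satisfies $N/2\le L\le2N$. Conditionally on that number, the points are independent and uniform in $\Omega$. Apply case (II). ∎

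**Proof of Theorem 2.** Let $L$ be $nr^2$ times the density at the given point. The hypotheses give $L\to\infty$ and $rL^7\to0$.

Rescale by $R=1/r\ge L^3$, and let $\Omega$ be the cap of case (II). Map $\Omega$ into the rescaled surface by the chart at $x_*$, followed by the exponential map at the given point. This map distorts areas and Euclidean distances by a factor $1+O(r^2L^4)$. On its image, the density varies by a factor $1+O(rL^2)$.

Whp the image contains $m=(1+o(1))\pi L^5$ sample points. Given $m$, their preimages can be coupled to coincide with $m$ independent uniform points of $\Omega$, except with probability $O(m\,rL^2)=O(rL^7)\to0$.

Among these uniform points, the expected number of pairs whose distance is within $O(r^2L^4)$ of $1$ is $O(r^2L^{10})\to0$. So whp the two induced graphs coincide. Points in the image of $\{|x-x_*|\le L^2/2\}$ have no neighbours outside the image of $\Omega$. Proposition 3 applies. ∎
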